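\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Cn}{{\mathcal C}_n}
\newcommand{\off}{\mathrm{off}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm \roman{enumi})}

\begin{document}

\title[The Riemann hypothesis for self-dual codes]{Notes on the Riemann hypothesis for long self-dual codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of deciding which self-dual codes satisfy Duursma's analogue of the Riemann hypothesis. We prove that, over any finite field, the Riemann hypothesis forces a code to meet the asymptotic Gilbert--Varshamov bound.

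For almost all self-dual codes of Types I, II, III and IV we give a necessary and sufficient condition in terms of the first few weights, and we determine the exact number of zeros off the critical circle. The Riemann hypothesis holds for a positive proportion of these codes and fails for a positive proportion. In particular, it holds for infinitely many codes of each type.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\F_q^n$ be a linear code which is self-dual with respect to the Euclidean or the Hermitian inner product. We denote by $k=n/2$ its dimension, by $d$ its minimum distance, by $A_w$ its number of words of weight $w$, and by $W(x,y)=\sum_w A_w x^{n-w}y^w$ its weight enumerator.

In 1999 Duursma \cite{Du1} attached to $C$ a zeta function
\[
 Z(T)=\frac{P(T)}{(1-T)(1-qT)}.
\]
Here $P$ is the unique polynomial of degree at most $n-d$ for which the coefficient of $T^{n-d}$ in $Z(T)\,(xT+y(1-T))^n$ equals $(W(x,y)-x^n)/(q-1)$. With the genus $g=k+1-d$ one has \cite{Du2}
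\begin{equation}\label{eq:fe}
 \deg P=2g,\qquad P(1)=1,\qquad P(T)=q^gT^{2g}P\Big(\frac1{qT}\Big).
\end{equation}
We write $\off(C)$ for the number of zeros of $P$, counted with multiplicity, which are not on the critical circle $|T|=q^{-1/2}$. The code satisfies the \emph{Riemann hypothesis} if $\off(C)=0$.

In contrast to the case of curves, the Riemann hypothesis is sometimes false, and it is an open problem to characterize the codes for which it holds; see Chinen \cite[Section 1]{Ch1} and \cite[Section 4]{Ch3}. Criteria for genus at most three are due to Nishimura \cite{Ni} and to Chinen and Imamura \cite{CI}. Duursma observed that good codes tend to satisfy the Riemann hypothesis and proposed extremality as a sufficient condition \cite{Du3}; see \cite{Du4,Ok} for results in this direction. Extremal codes, however, exist in only finitely many lengths (cf.~\cite{Zh}). Thus the infinite families in \cite{Du4,Ok}, like those in \cite{Ch2}, are families of polynomials and not of self-dual codes. Joyner \cite{Jo} raised the question for one specific infinite family of binary codes. To our knowledge, it was not known for any fixed field whether infinitely many self-dual codes satisfy the Riemann hypothesis.

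Our first result explains why examples are hard to find. Let $\delta=\delta_q\in(0,1/2)$ be the Gilbert--Varshamov distance at rate $1/2$, i.e., the solution of
\[
 H_q(\delta):=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta)=\tfrac12 .
\]

\begin{theorem}\label{thm:gv}
If a self-dual code of length $n$ over $\F_q$ satisfies the Riemann hypothesis, then
\[
 A_w\le 20\,n\,q^{-n/2}\binom nw(q-1)^w,\qquad 1\le w\le n/2.
\]
In particular, $d\ge\delta_q\,n-O(\log n)$ for fixed $q$.
\end{theorem}

For the converse direction we fix one of the four classical types. Let $\Cn$ be the set of all binary self-dual codes (Type I), doubly even binary self-dual codes (Type II), ternary self-dual codes (Type III), or Hermitian self-dual codes over $\F_4$ (Type IV) of length $n$. All weights are divisible by $c$, where
\[
 (q,c)=(2,2),\quad(2,4),\quad(3,3),\quad(4,2),
\]
and $n$ runs through the multiples of $2$, $8$, $4$, $2$, respectively. We put
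\[
 \mu_w=c\,q^{-k}\binom nw(q-1)^w,
\]
and for multiples $w$ of $c$ we set $\alpha_w=A_w/\mu_w$, except that $\alpha_0=0$, and $\alpha_n=0$ if $q=2$. Let $d_0$ be the least positive multiple of $c$ with $\mu_{d_0}\ge1$. By Stirling's formula, $d_0=\delta n+O(\log n)$. Finally, let
\[
 D=\{\zeta\in\C:|\zeta-1|<\sqrt q\,\}.
\]

\begin{theorem}\label{thm:criterion}
Let $J=J(n)$ be integers with $J\to\infty$ and $J=o(n)$, and let
\[
 \Phi_C(\zeta)=\alpha_d+\sum_{j=1}^{J}\big(\alpha_{d+cj}-\alpha_{d+cj-c}\big)\,\zeta^{cj}.
\]
For all but $o(\#\Cn)$ codes $C\in\Cn$, the number $\off(C)$ is exactly twice the number of zeros of $\Phi_C$ in $D$, and the zeros of $P$ on the critical circle are simple. In particular, such a code satisfies the Riemann hypothesis if and only if $\Phi_C$ has no zero in $D$.
\end{theorem}

Observe that $J$ may grow arbitrarily slowly, whereas the degree of $P$ is linear in $n$. In Section \ref{sec:random} we describe the limiting behaviour of $\Phi_C$ by independent Poisson variables. This tells us how often the Riemann hypothesis holds. For a multiple $\ell\ge0$ of $c$ let $\Cn(\ell)$ be the set of codes in $\Cn$ with $d\ge d_0+\ell$.

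\begin{theorem}\label{thm:frequency}
For each of the four types the following holds.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a $B$ such that, for all $n$, at most $\varepsilon\,\#\Cn$ codes in $\Cn$ have $\off(C)>B$.
\item As $n\to\infty$, the proportion of codes in $\Cn$ satisfying the Riemann hypothesis stays bounded away from $0$ and from $1$. The same is true in $\Cn(\ell)$ for every fixed $\ell$.
\item The proportion of codes in $\Cn(\ell)$ violating the Riemann hypothesis has upper limit at most $K\,8^{-\ell/2}$, where $K$ is an absolute constant.
\end{enumerate}
\end{theorem}

Part iii) is a precise form of Duursma's observation on good codes. Part ii) shows that the bound on $d$ in Theorem \ref{thm:gv} is asymptotically sharp.

\begin{corollary}\label{cor:existence}
For each type and all sufficiently large $n$ there are codes in $\Cn$ satisfying the Riemann hypothesis. The least minimum distance among them is $\delta_q\,n+O(\log n)$.
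\end{corollary}

So the existence question is settled for all four types. The characterization problem is solved for almost all of their codes, but we do not obtain a criterion valid for every single code, and the existence proof is not constructive.

The main idea is taken from Bey, Henk and Wills \cite[proof of Theorem 1.7]{BHW}. They locate the roots of the Ehrhart polynomial $\binom{s+n+1}{n+1}-\binom{s}{n+1}$ by noting that its two terms are mirror images of each other on the line $\mathrm{Re}\,s=-1/2$. Roots then occur whenever a single angle passes through a multiple of $\pi$. We do the same on the critical circle. The obvious choice of mirror terms, the lower and the upper half of $P$, is not suitable, because the two halves can almost cancel. Instead we write the zeta function as an integral and cut the path at a point depending on $\overline T$. The resulting terms are not holomorphic, but their angle is governed by the words of smallest weight.

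Section \ref{sec:gv} contains the proof of Theorem \ref{thm:gv}. In Section \ref{sec:mirror} we construct the mirror terms and count zeros. Section \ref{sec:random} treats random codes and completes the proofs of the remaining statements.

\section{Weights and zeros near $1/q$}\label{sec:gv}

We start with the expansion
\begin{equation}\label{eq:series}
 (q-1)\,T^dZ(T)=\sum_{j=0}^n\Big(\sum_{w\ge1}A_w\frac{\binom jw}{\binom nw}\Big)T^j+\sum_{j>n}(q^{j-k}-1)\,T^j .
\end{equation}
Indeed, by the definition of $P$, the coefficients with $j\le n$ are the coordinates of $W-x^n$ in the basis $\binom nj(x-y)^{n-j}y^j$, and the $j$-th coordinate of $x^{n-w}y^w$ is $\binom jw/\binom nw$. The other coefficients follow by partial fractions, since $T^dP(T)$ has degree $n+2-d\le n$, $P(1)=1$ and $P(1/q)=q^{-g}$.

The next proof is modelled on Hecke's classical argument that the absence of a Siegel zero bounds the residue of a zeta function from below.

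\begin{proof}[Proof of Theorem \ref{thm:gv}]
Let $\eta=\min\{1,\sqrt q-1\}$ and $T_0=(1-\eta/n)/q$. Every zero of $P$ has distance at least $\eta/q$ from $1/q$. Hence its distance from $T_0$ is larger by a factor of at most $1+1/n$, and so $|P(T_0)|\le \ee\,P(1/q)=\ee\,q^{-g}$. Thus
\[
 (q-1)\,T_0^dZ(T_0)\le\frac{(q-1)\,\ee\,n\,q^{-k-1}}{\eta\,(1-T_0)} .
\]
On the other hand, all terms in \eqref{eq:series} are non-negative. Therefore, for $1\le w\le k$,
\[
 (q-1)\,T_0^dZ(T_0)\ge\frac{A_w}{\binom nw}\sum_{j=w}^n\binom jwT_0^j\ge\frac{A_w}{\binom nw}\cdot\frac{T_0^w}{2\,(1-T_0)^{w+1}} .
\]
The last step holds because $\sum_{j=w}^n\binom jw(1-T_0)^{w+1}T_0^{j-w}$ is the probability of at least $w+1$ successes in $2k+1$ trials with success probability $1-T_0\ge1/2$. Moreover,
\[
 \Big(\frac{(q-1)T_0}{1-T_0}\Big)^w\ge\Big(\frac{n-1}{n+1}\Big)^{n/2}\ge\frac13 .
\]
This gives the asserted inequality with the constant $6\ee(q-1)/(q\eta)$, which is less than $20$.

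If $d\le\delta n$, we get $1\le A_d\le20\,n\,q^{\,nH_q(d/n)-n/2}$. Since $H_q$ is concave and $H_q'(\delta)>0$, it follows that $d\ge\delta n-O(\log n)$.
\end{proof}

\section{Mirror terms and the critical circle}\label{sec:mirror}

From now on the type is fixed and $n$ is large. We put
\[
 \rho=\frac{(q-1)(1-\delta)}{\delta},\qquad \delta^*=\frac12-\frac1{2\sqrt q}.
\]
For $q=2,3,4$ we have $\delta=0.110\ldots,\ 0.159\ldots,\ 0.189\ldots$ and $\delta^*=0.146\ldots,\ 0.211\ldots,\ 0.25$. Hence
\begin{equation}\label{eq:gap}
 \delta<\delta^*,\qquad \sqrt\rho>1+\sqrt q,\qquad\rho>8 .
\end{equation}
We fix $R$ with $1+\sqrt q<R<\sqrt\rho$. The annulus $\Omega=\{1/3\le|\zeta|\le R\}$ contains $\partial D$ in its interior. We use the variables
\[
 \zeta=\frac{(q-1)T}{1-T},\qquad T'=\frac1{qT},\qquad \zeta'=\frac{(q-1)T'}{1-T'}=\frac{q-1}{qT-1}.
\]
The map $T\mapsto\zeta$ sends the disc $|T|<q^{-1/2}$ onto $D$.

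For a $c$-th root of unity $\omega$ let $\gamma_\omega=1+(q-1)\omega$. Then $\gamma_1=q$, and $\gamma_{-1}=0$ if $q=2$. The remaining values are $1\pm\ii$ for Type II, $\pm\ii\sqrt3$ for Type III and $-2$ for Type IV. They satisfy $|\gamma_\omega|=\sqrt q$ and $\gamma_\omega^n=q^k$. So the polynomial $S(T)=\prod_{\omega\ne1}(1-\gamma_\omega T)$ equals
\[
 1,\qquad 1-2T+2T^2,\qquad 1+3T^2,\qquad 1+2T,
\]
respectively. Its zeros lie on the critical circle, and with $s=\deg S$ we have $S(T)=(\sqrt q\,T)^sS(T')$.

For $\zeta\ne0$ let $p=(q-1)/(q-1+|\zeta|^2)$ and
\[
 \kappa_w=\kappa_w(\zeta)=(n+1)\binom nw\int_0^pu^w(1-u)^{n-w}\,du .
\]
This is the probability of more than $w$ successes in $n+1$ trials with success probability $p$. To $C\in\Cn$ we attach the continuous functions
\begin{align*}
 \Psi_C(\zeta)&=\zeta^{-d_0}\Big(1+(1-\zeta^c)\sum_{0\le w\le n,\ c\mid w}(\alpha_w-1)\,\kappa_w\,\zeta^w\Big),\\
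 \Gamma(T)&=(1-T)^c\,\zeta^{d_0}\,\Psi_C(\zeta).
\end{align*}

\begin{lemma}\label{lem:mirror}
For $C\in\Cn$ and $T\notin\{0,1,1/q\}$,
\[
 \frac{(q-1)\,q^k}{c}\;T^dS(T)P(T)=\Gamma(T)+(\sqrt q\,T)^{n+2+s}\,\Gamma(T').
\]
\end{lemma}

\begin{proof}
By continuity we may assume $S(T)\neq0$. Let $\epsilon=1$ if $q=2$ and $\epsilon=0$ otherwise, and let $l_\gamma=(x-y)+\gamma y$. We consider
\[
 V=W-x^n-\epsilon\,y^n-q^{-k}\sum_{\omega^c=1}l_{\gamma_\omega}^{\,n}=\sum_{c\mid w}(\alpha_w-1)\,\mu_w\,x^{n-w}y^w .
\]
The MacWilliams substitution $(x,y)\mapsto(x+(q-1)y,\,x-y)/\sqrt q$ fixes $W$. It sends $l_\gamma$ to $(\gamma/\sqrt q)\,l_{q/\gamma}$ for $\gamma\neq0$, and it exchanges $l_0$ and $\sqrt q\,y$. Since $x=l_1$, it also fixes $V$.

Write $V=\sum_jv_j\binom nj(x-y)^{n-j}y^j$ and let $Z_V(T)=\sum_jv_jT^j$. The coordinates of $l_\gamma^n$ in this basis are the powers $\gamma^j$. Hence \eqref{eq:series} gives
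\[
 (q-1)T^dZ(T)=Z_V(T)+U(T)-\frac{T^{n+1}}{1-T}+\epsilon\,T^n-\sum_{|\gamma_\omega|=\sqrt q}\frac{\gamma_\omega T^{n+1}}{1-\gamma_\omega T},
\]
where
\[
 U(T)=q^{-k}\sum_{\omega^c=1}\frac1{1-\gamma_\omega T}=\frac{c\,q^{-k}}{(1-T)(1-\zeta^c)} .
\]
Now $q^kT^nU(T')=T^n\sum_\omega qT/(qT-\gamma_\omega)$. The terms with $\gamma_\omega=q$, with $\gamma_\omega=0$ and with $|\gamma_\omega|=\sqrt q$ give the last three summands above. Thus
\begin{equation}\label{eq:mean}
 (q-1)\,T^dZ(T)=Z_V(T)+U(T)+q^kT^nU(T').
\end{equation}

It remains to split $Z_V$. Let\[
 I(T,t_0)=(n+1)\,T^{n+1}\int_0^{t_0}\frac{V(1,t)\,dt}{(T+(1-T)t)^{n+2}} .
\]
The integrand has a single pole, at $t=-\zeta/(q-1)$, and it is $O(t^{-2})$ at infinity. So its residue vanishes and the path of integration is irrelevant. For $0<T<1$ the substitution $t=Tr/(1+Tr)$ and the beta integral show that $I(T,1)=Z_V(T)$, and this identity of rational functions extends to all $T$.

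Next we substitute $t=(1-t')/(1+(q-1)t')$, which is an involution exchanging $0$ and $1$. With $N=1+(q-1)t'$ we have
\[
 V(1,t)=\frac{q^kV(1,t')}{N^n},\quad T+(1-T)t=\frac{qT\,(T'+(1-T')t')}{N},\quad dt=-\frac{q\,dt'}{N^2}.
\]
Applied to the part of the path from $t_0$ to $1$, this yields
\begin{equation}\label{eq:split}
 Z_V(T)=I(T,t_0)+q^kT^nI(T',t_0').
\end{equation}
We choose $t_0=1/\overline\zeta$, which is not the pole. Then $t_0'=(q\overline T-1)/(q-1)=1/\overline{\zeta'}$, so both integrals are of the same kind. The substitution $t=\zeta u/((q-1)(1-u))$, $0\le u\le p$, gives
\[
 I(T,1/\overline\zeta)=\frac{c\,q^{-k}}{1-T}\sum_{c\mid w}(\alpha_w-1)\,\kappa_w\,\zeta^w .
\]
Finally, we insert \eqref{eq:split} into \eqref{eq:mean} and multiply by
\[
 (1-T)(1-qT)S(T)=(1-T)^{c+1}(1-\zeta^c).
\]
This polynomial is $(\sqrt q\,T)^{2+s}$ times its value at $T'$, and the lemma follows.
\end{proof}

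Now we count angles as in \cite{BHW}.

\begin{lemma}\label{lem:count}
Let $\Psi$ be holomorphic in $0<|\zeta|<\sqrt\rho$ and of finite order $a\in\Z$ at $0$. Suppose that $\Psi$ has no zero on $\partial D$ and has $\nu$ zeros in $D\setminus\{0\}$. Consider a sequence of codes $C\in\Cn$, $n\to\infty$, such that $d=d_0+a$ and $\Psi_C\to\Psi$ uniformly on $\Omega$. Then eventually $\off(C)=2\nu$, and the zeros of $P$ on the critical circle are simple.
\end{lemma}

\begin{proof}
Let $M=n+2+s$, so that $\deg(SP)=M-2d$. For large $n$ the function $\Gamma$ has no zero on the critical circle, and its winding number along this circle is $d_0+a+\nu=d+\nu$. For $T=q^{-1/2}\ee^{\ii\theta}$ we have $T'=\overline T$ and $\Gamma(T')=\overline{\Gamma(T)}$. By Lemma \ref{lem:mirror}, such a $T$ is a zero of $SP$ if and only if
\[
 M\theta-2\arg\Gamma(T)\in\pi+2\pi\Z .
\]
In one turn the left hand side increases by $2\pi(M-2d-2\nu)$. Hence $SP$ has at least $\deg(SP)-2\nu$ distinct zeros on the critical circle.

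Next we consider the smaller circle $q|T|^2=1-\tau$. We take $\tau>0$ so small that $\zeta,\zeta'\in\Omega$ on this circle and that its image encloses all $\nu$ zeros of $\Psi$. From $|qT-1|^2=q|1-T|^2-(q-1)\tau$ we get
\[
 \Big|\frac{\zeta}{\zeta'}\Big|^2=(1-\tau)\Big(1-\frac{(q-1)\tau}{q|1-T|^2}\Big)\ge(1-\tau)\Big(1-\frac{\sqrt q+1}{\sqrt q-1}\,\tau\Big)\ge1-\frac\tau{\delta^*}.
\]
Therefore, uniformly on this circle,
\[
 \Big|\frac{(\sqrt q\,T)^M\,\Gamma(T')}{\Gamma(T)}\Big|=O\Big((1-\tau)^{n/2}\,(1-\tau/\delta^*)^{-d_0/2}\Big).
\]
Since $d_0/n\to\delta<\delta^*$, this tends to $0$ for any sufficiently small fixed $\tau$. By Lemma \ref{lem:mirror}, the polynomial $T^dS(T)P(T)$ then has the same winding number $d+\nu$ as $\Gamma$ along the smaller circle. So $P$ has $\nu$ zeros inside that circle, and by \eqref{eq:fe} it has $\nu$ further zeros outside the critical circle. Together with the zeros found before, these exhaust the degree of $SP$.
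\end{proof}

\section{Random self-dual codes}\label{sec:random}

In this section $C$ is uniformly distributed in $\Cn$. We have $1\le\mu_{d_0}\le\rho^c+o(1)$, so every sequence of lengths contains a subsequence along which
\begin{equation}\label{eq:lambda}
 \mu_{d_0}\to\lambda\in[1,\rho^c].
\end{equation}
We work along such a subsequence. Then $\mu_{d_0+cj}\to\lambda\rho^{cj}$ for each $j\in\Z$. Let $\xi_j$, $j\in\Z$, be independent Poisson variables with means $m_j=\lambda\rho^{cj}/(q-1)$, and let $\beta_j=\xi_j/m_j$.

The following lemma is an application of the method of moments. For a related limit law for unrestricted linear codes we refer to \cite{HHLT}.

\begin{lemma}\label{lem:poisson}\hfill
\begin{enumerate}
\item For large $n$ and all multiples $w$ of $c$ in $[0,n]$ we have $\E|\alpha_w-1|\le4\mu_w^{-1/2}$.
\item For fixed $L$, the vector $(\alpha_{d_0+cj})_{|j|\le L}$ converges in distribution to $(\beta_j)_{|j|\le L}$.
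\end{enumerate}
\end{lemma}

\begin{proof}
We call $u_1,\dots,u_r\in\F_q^n$ \emph{free} if they are linearly independent, where for $q=2$ we require this modulo the all-ones vector $\mathbf 1$. If they are free, pairwise orthogonal and of weights divisible by $c$, then they all belong to $C$ with probability
\[
 p_r=\prod_{i=1}^r\big(q^{k+1-i}/c+1\big)^{-1}.
\]
This is a restatement of the classical formulas for the number of self-dual codes containing a given self-orthogonal code; see \cite[Chapter 19, \S6]{MS} and \cite{MOSW}. Note that $p_1\le cq^{-k}$, $p_2\le q\,p_1^2$, and $p_r\sim(cq^{-k})^rq^{\binom r2}$ for fixed $r$. We detect orthogonality by $q^{-1}\sum_{a\in\F_q}\chi(a\langle u,v\rangle)$, where $\chi$ is a non-trivial additive character.

i) If $w=0$, or if $q=2$ and $w=n$, then $\mu_w<1$ and the claim is trivial. Otherwise let $B=\binom nw(q-1)^w$, so that $\E A_w=Bp_1\le\mu_w$. For $a\ne0$ the $q^n\times q^n$ matrix $(\chi(a\langle u,v\rangle))$ has operator norm $q^k$. Hence there are at most $(B^2+(q-1)q^kB)/q$ orthogonal pairs of vectors of weight $w$. At most $3B$ pairs are not free. Thus
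\[
 \E A_w^2\le3Bp_1+p_1^2\big(B^2+(q-1)q^kB\big)\le(\E A_w)^2+9\mu_w .
\]
Furthermore, $(\mu_w-\E A_w)^2\le(cq^{-k}\mu_w)^2\le\mu_w$, because $\mu_w\le cq^k$. So $\E(\alpha_w-1)^2\le10/\mu_w$.

ii) Fix $j_1,\dots,j_r\in\Z$ and let $w_i=d_0+cj_i$. It suffices to show that the expected number of $r$-tuples of pairwise non-proportional codewords of weights $w_1,\dots,w_r$ is $\prod_i\mu_{w_i}+o(1)$. For then the joint factorial moments of the integers $A_{d_0+cj}/(q-1)$ tend to those of the $\xi_j$.

Choose $u_1,\dots,u_r$ independently, with $u_i$ uniform of weight $w_i$. Let $\pi_i$ be the distribution on $\F_q$ which gives mass $1-w_i/n$ to $0$ and is uniform elsewhere. The law of $u_i$ has density at most $n+1$ with respect to $\pi_i^{\otimes n}$. We use this twice.

First, under the product measures, a coordinate of a linear combination with $t\ge2$ non-zero coefficients is non-zero with probability tending to
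\[
 \frac{q-1}q\Big(1-\Big(1-\frac{q\delta}{q-1}\Big)^t\Big)\in\Big(\delta,\frac{q-1}q\Big).
\]
By Hoeffding's inequality there is an $\varepsilon>0$ such that, with probability $1-o(1)$, all these combinations have weight greater than $(\delta+\varepsilon)n$. For $q=2$ this remains true after adding $\mathbf 1$. In particular, the $u_i$ are free with probability $1-o(1)$.

Secondly, the $u_i$ are pairwise orthogonal with probability $q^{-\binom r2}+o(1)$. To see this, expand the indicator function in characters, and consider a term containing a factor $\chi(a\langle u_i,u_h\rangle)$ with $a\ne0$. Given the other vectors, its expectation has absolute value at most $(n+1)^2\sigma^n$. Here $\sigma$ is the operator norm of the $q\times q$ matrix
\[
 \Big(\sqrt{\pi_i(x)\pi_h(y)}\;\chi(a\langle x,y\rangle)\Big)_{x,y\in\F_q}.
\]
This matrix converges to an invertible matrix of Frobenius norm $1$. So $\sigma$ stays bounded away from $1$, and the term is $o(1)$.

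Consequently, free tuples contribute $\prod_i\mu_{w_i}+o(1)$. In any other tuple that we count, choose a maximal free subset $F$. Each remaining vector is a combination of at least two members of $F$, up to adding $\mathbf 1$ if $q=2$, and it has weight $(\delta+o(1))n$. By the first observation, such tuples contribute $o\big(\prod_{i\in F}\mu_{w_i}\big)=o(1)$.
\end{proof}

The limit object is the random Laurent series
\begin{equation}\label{eq:Psi}
\begin{split}
 \Psi(\zeta)&=\sum_{j\in\Z}(\beta_j-\beta_{j-1})\,\zeta^{cj}\\
 &=1+(1-\zeta^c)\Big(\sum_{j<0}\beta_j\zeta^{cj}+\sum_{j\ge0}(\beta_j-1)\zeta^{cj}\Big).
\end{split}
\end{equation}
Almost surely there is a least index $j_0$ with $\xi_{j_0}\ne0$. Since $\E|\beta_j-1|\le m_j^{-1/2}$, the series converges almost surely for $0<|\zeta|<\sqrt\rho$. It has order $cj_0$ at $0$, and $\Psi(\zeta)=1$ whenever $\zeta^c=1$.

\begin{lemma}\label{lem:limit}
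With respect to the maximum norm on $\Omega$, the triple $(d-d_0,\ \Psi_C,\ \zeta^{d-d_0}\Phi_C)$ converges in distribution to $(cj_0,\Psi,\Psi)$.
\end{lemma}

\begin{proof}
Since $R^2<\rho$, there are $\delta_1>\delta$ and $\vartheta<1$ with $(q-1)(1-\delta_1)/\delta_1\ge R^2/\vartheta^2$. For $d_1=\lfloor\delta_1n\rfloor$ this means
\begin{equation}\label{eq:ratio}
 \mu_{w+1}/\mu_w\ge R^2/\vartheta^2,\qquad w<d_1 .
\end{equation}
As $\E A_w\le\mu_w$ for $0<w<n$, the probability of $d<d_0-cL$ is $O(\vartheta^{L})$. Together with Lemma \ref{lem:poisson} ii), this shows that $d-d_0$ converges in distribution to $cj_0$, jointly with any finite set of the $\alpha_{d_0+cj}$.

Let $\zeta\in\Omega$ and $r=|\zeta|$. The binomial probabilities $b_w=\binom nwp^w(1-p)^{n-w}$ are proportional to $\mu_wr^{-2w}$. Hence $b_w\le\vartheta^2b_{w+1}$ for $w<d_1$. We also have
\[
 1-\kappa_w\le\sum_{j\le w}b_j,\qquad\kappa_w\le\sum_{j\ge w}b_j,\qquad r^{2(w-d_0)}\mu_w^{-1}\le b_{d_0}/b_w .
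\]
We draw three conclusions, all uniform on $\Omega$.

First, $1-\kappa_w=O(b_w)=O(\vartheta^{2(d_1-w)})$ for $w\le d_1$, and $r^wb_w$ is increasing in this range by \eqref{eq:ratio}. Thus, for fixed $L$,
\begin{equation}\label{eq:low}
 \sum_{w\le d_0+cL}(1-\kappa_w)\,r^{w-d_0}\to0 .
\end{equation}
Secondly,
\begin{equation}\label{eq:middle}
 r^{w-d_0}\mu_w^{-1/2}\le\vartheta^{\,w-d_0},\qquad d_0\le w\le d_1 .
\end{equation}
Thirdly,
\begin{equation}\label{eq:high}
 \kappa_w\,r^{w-d_0}\mu_w^{-1/2}\le\sqrt{n+1}\;\vartheta^{\,d_1-d_0},\qquad w>d_1 .
\end{equation}
This is clear if $b_w\ge b_{d_1}$. Otherwise, by unimodality, the $b_j$ decrease from $w$ on. Then $\kappa_w\le(n+1)b_w$, and the square of the left hand side of \eqref{eq:high} is at most $(n+1)b_{d_0}\le(n+1)\vartheta^{2(d_1-d_0)}$.

Now we rewrite the definition of $\Psi_C$, with $w$ running over multiples of $c$, as
\[
 \Psi_C=1+(1-\zeta^c)\Big(\sum_{w<d_0}(1-\kappa_w+\alpha_w\kappa_w)\zeta^{w-d_0}+\sum_{w\ge d_0}(\alpha_w-1)\kappa_w\zeta^{w-d_0}\Big).
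\]
Let $\Psi_C^L$ be the expression in the second line of \eqref{eq:Psi}, restricted to $|j|\le L$ and with $\alpha_{d_0+cj}$ in place of $\beta_j$. By Lemma \ref{lem:poisson} ii), it converges in distribution to the corresponding truncation of $\Psi$.

On the event $d\ge d_0-cL$, the terms of $\Psi_C$ with $w\le d_0+cL$ give $\Psi_C^L$ up to an error which tends to $0$ in probability, by \eqref{eq:low}. By Lemma \ref{lem:poisson} i), \eqref{eq:middle} and \eqref{eq:high}, the sum of the other terms has expected maximum norm $O(\vartheta^L)+o(1)$.

Similarly, $d_0+cL<d+cJ\le d_1$ holds with probability $1-o(1)$. If it holds and $d\ge d_0-cL$, then on $\Omega$
\[
 |\zeta^{d-d_0}\Phi_C-\Psi_C^L|\le(1+R^c)\sum_{d_0+cL<w\le d_1}|\alpha_w-1|\,R^{w-d_0},
\]
and the right hand side has expectation $O(\vartheta^L)$. The lemma follows by letting first $n$ and then $L$ tend to infinity (cf.~\cite[Theorem 3.2]{Bi}).
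\end{proof}

\begin{lemma}\label{lem:boundary}
Almost surely $\Psi$ has no zero on $\partial D$.
\end{lemma}

\begin{proof}
Let $G=\Psi/(1-\zeta^c)$. Every zero of $\Psi$ is a zero of $G$. For $j\ge0$ let $\Sigma_j$ be the set of points of $\partial D$ at which $\zeta^{-cj}G(\zeta)$ is finite and real. By \eqref{eq:Psi}, the function $\zeta^{-cj}G-\beta_j$ does not depend on $\xi_j$, and hence neither does $\Sigma_j$. So, given all the other variables, at most $\#\Sigma_j$ values of $\xi_j$ lead to a zero on $\partial D$.

Let $\zeta=1+\sqrt q\,\ee^{\ii\theta}$, $0\le\theta\le2\pi$. Since $G$ is meromorphic near $\partial D$ and not identically zero, we may write $G=f(\theta)\,\ee^{\ii\varphi(\theta)}$, where $\varphi$ is smooth and $f$ is real with finitely many zeros and poles. A point of $\Sigma_j$ is a zero of $f$ or satisfies $cj\arg\zeta-\varphi(\theta)\in\pi\Z$. As $0\in D$, the derivative of $\arg\zeta$ has a positive lower bound. Hence for large $j$ the angle $cj\arg\zeta-\varphi(\theta)$ is strictly increasing, and $\#\Sigma_j\le2cj+O(1)$, with a constant depending on $\Psi$.

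It follows that the probability of $\#\Sigma_j>3cj$ tends to $0$ as $j\to\infty$. Each value of $\xi_j$ has probability $O(m_j^{-1/2})$. So the probability of a zero on $\partial D$ is at most $o(1)+O(j\,m_j^{-1/2})$, which tends to $0$.
\end{proof}

Let $\nu$ be the number of zeros of $\Psi$ in $D\setminus\{0\}$. By \eqref{eq:gap} it is almost surely finite.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
It suffices to prove the statement along subsequences satisfying \eqref{eq:lambda}. By Skorokhod's representation theorem \cite[Theorem 6.7]{Bi}, we can realize the random codes on a common probability space so that the convergence in Lemma \ref{lem:limit} holds almost surely. By Lemma \ref{lem:boundary}, we may then apply Lemma \ref{lem:count}. Hence eventually $\off(C)=2\nu$, and the zeros on the critical circle are simple. Moreover, $\Phi_C\to\zeta^{-cj_0}\Psi$ uniformly on $\partial D$. So by Rouch\'e's theorem $\Phi_C$ eventually has exactly $\nu$ zeros in $D$.
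\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frequency}]
The preceding proof shows that, along any subsequence satisfying \eqref{eq:lambda}, the pair $(d-d_0,\off(C))$ converges in distribution to $(cj_0,2\nu)$. Since every sequence of lengths has such a subsequence, we obtain i).

Let $\ell=cL$. The event $j_0\ge L$ has probability $\exp(-\sum_{j<L}m_j)>0$. Conditioning on it does not change the law of the $\xi_j$ with $j\ge L$, and on this event
\[
 \zeta^{-\ell}\,\Psi(\zeta)=1+(1-\zeta^c)\sum_{j\ge0}(\beta_{L+j}-1)\,\zeta^{cj}.
\]
If $\nu>0$, the second summand has modulus $1$ somewhere in $D$. By Markov's inequality, the conditional probability of $\nu>0$ is therefore at most
\[
 (1+R^c)\sum_{j\ge0}R^{cj}\,m_{L+j}^{-1/2}\le\frac{(1+R^c)\sqrt{q-1}}{1-(R/\sqrt\rho)^c}\;\rho^{-\ell/2}.
\]
This bound is independent of $\lambda$. Since $\rho>8$, it proves iii).

For ii) it suffices to show that, for every $\lambda$ and every $L\ge0$, both events $\{j_0\ge L,\ \nu=0\}$ and $\{j_0\ge L,\ \nu>0\}$ have positive probability. For the first event this follows from the bound above, applied to a sufficiently large $L'\ge L$.

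For the second event, observe that $\Psi$ is real on $[1,2]\subset D$ and that $\Psi(1)=1$. Furthermore, $\Psi(2)$ is the sum of $(1-2^c)\,2^{cL}\beta_L$ and a quantity which does not depend on $\xi_L$. Hence, whatever the other variables are, $\Psi(2)<0$ for all sufficiently large values of $\xi_L$. In that case $\Psi$ has a zero in $(1,2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:existence}]
By Theorem \ref{thm:frequency} ii), a proportion of $\Cn$ bounded away from $0$ satisfies the Riemann hypothesis. By Lemma \ref{lem:limit}, $d-d_0$ is bounded in probability. So some of these codes have $d\le d_0+O(1)=\delta_qn+O(\log n)$. The matching lower bound is Theorem \ref{thm:gv}.
\end{proof}

\end{document}
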